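# Near-Linear-Time Terrain Simplification with a Logarithmic Size Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terrain simplification asks for a piecewise linear surface with few triangles that stays within vertical distance $\varepsilon$ of a given one. Let $k$ be the smallest possible number of triangles. For sampled terrains, algorithms from the 1990s produce $O(k\log k)$ triangles in $O(n^8)$ time, or $O(k^2\log^2 k)$ triangles in superquadratic time. We give a deterministic bicriteria algorithm for triangulated terrains, with the error measured over the whole domain. For every fixed $\delta>0$, it takes a terrain with $n$ triangles and returns, in $O(n^{1+\delta})$ time, a terrain with error $O(\varepsilon)$ and $O(k\log\Phi)$ triangles. Here $\Phi$ is the largest slope times the diameter of the domain, divided by $\varepsilon$. For polynomially bounded input, $\log\Phi=O(\log n)$. A polylogarithmic factor in the error brings the running time down to $O(n\log n)$. The algorithm carries the idea of a locally maximal simplification from curves to surfaces.

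## 1 Introduction

Elevation models in geographic information systems, computer graphics and flood simulation often contain far more triangles than their accuracy justifies. They are therefore simplified before use. Common methods insert or delete vertices greedily until an error tolerance is met, see the survey [10]. These methods are fast, but they do not bound the size of their output in terms of the best possible size.

For curves, speed and a size guarantee are compatible once the tolerance is relaxed by a constant factor [2]. Brüning, Conradi and Driemel [7] base their algorithm for covering subcurves on a local form of this principle, which they take from de Berg, Cook and Gudmundsson [5]. If a simplification cannot be improved locally, then each piece of an unknown optimal solution corresponds to only a few of its edges. We show that a weighted version of this statement holds for surfaces, and we use it to simplify terrains in near-linear time.

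### 1.1 Preliminaries

Let $\Omega$ be a closed polygon in the plane, possibly with holes. A *terrain* is a continuous function $h:\Omega\to\mathbb R$ that is affine on each triangle of an edge-to-edge triangulation of $\Omega$. We write $|h|$ for the number of triangles and $\|\cdot\|$ for the maximum norm on $\Omega$. Logarithms are to base 2.

A set $X\subseteq\Omega$ is *$\tau$-flat for $h$* if some affine function $a$ satisfies $|h-a|\le\tau$ on $X$. Its subsets are then $\tau$-flat as well, and $X$ is $(\tau+\|h-h'\|)$-flat for any other terrain $h'$.

A *tiling* of a set is a finite family of convex polygons with disjoint interiors whose union is that set. It need not be edge-to-edge. Its *adjacency graph* joins two polygons if they share a boundary segment of positive length. This graph is planar.

**Fact 1 (Lipton and Tarjan [11]).** There is a constant $c_0$ with the following property. Given a planar graph with $N$ vertices and a number $s\ge1$, one can find in $O(N\log N)$ time at most $c_0N/\sqrt s$ vertices whose removal leaves components with at most $s$ vertices each.

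We call this set an *$s$-separator*, and we take it to be empty if $N\le s$.

**Computational model.** We use the real RAM, in which the real roots of a polynomial of bounded degree can be found in constant time. Cylindrical algebraic decomposition then gives the following.

**Fact 2 (see [4, Chapter 11]).** Consider a first-order formula over the reals of length $\ell$, with $O(1)$ variables and polynomials of degree $O(1)$. In $\ell^{O(1)}$ time one can compute a satisfying assignment of its free variables, or report that none exists.

### 1.2 Problem definition

The input is a terrain $f$ with $n$ triangles and a tolerance $\varepsilon>0$. Let $g$ be a terrain with $\|f-g\|\le\varepsilon$ that has as few triangles as possible, and put $k=|g|$. The vertices of $g$ and the shapes of its triangles are unrestricted.

**Definition 3.** A terrain $h$ is an *$(\alpha,\beta)$-approximate solution* if $\|f-h\|\le\alpha\varepsilon$ and $|h|\le\beta k$.

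Let $L$ be the largest gradient norm of a triangle of $f$. We define the *relative steepness* $\Phi$ and two abbreviations by
$$\Phi=\max\{2,\;L\cdot\operatorname{diam}(\Omega)/\varepsilon\},\qquad \lambda=\operatorname{diam}(\Omega)/\Phi,\qquad K=k\log\Phi .$$
Note that $L\lambda\le\varepsilon$. Suppose the vertices have integer coordinates of size $n^{O(1)}$ and the heights have absolute value at most $n^{O(1)}\varepsilon$. Then $\log\Phi=O(\log n)$.

### 1.3 Related work

Agarwal and Suri [3] studied the problem with the error measured at $n$ sample points. They proved it NP-hard and computed a solution of size $O(k\log k)$ in $O(n^8)$ time. Agarwal and Desikan [1] reduced the expected running time to $O(n^{2+\delta}+k^3\log^2k\log(n/k))$, but their output has size $O(k^2\log^2k)$. Bandyapadhyay, Bhowmick and Varadarajan [6] gave an approximation scheme that runs in quasi-polynomial time. For convex surfaces, reweighting methods give faster algorithms with logarithmic size guarantees [9].

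These algorithms keep the tolerance $\varepsilon$ exactly. We relax it, and we require both our solution and the optimum to meet their tolerances on all of $\Omega$. The two error measures can differ greatly on sparse samples. They differ by at most $2\varepsilon$ if the triangles of $f$ have diameter at most $\varepsilon/L$ and the approximating surface has slope at most $L$.

To our knowledge, it has been open whether general terrains admit a polylogarithmic size guarantee in near-linear, or even quadratic, time. This holds for both error measures, and also when the tolerance may grow by a constant factor.

Removing a separator and solving the small pieces exactly goes back to Lipton and Tarjan [11]. Chan and Har-Peled [8] and Mustafa and Ray [12] used separators to analyze geometric local search. Their analyses need a sparse graph that relates the current solution to the optimum. Two triangulations can cross a quadratic number of times, so their overlay does not provide such a graph.

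### 1.4 Our contribution

We answer the question above for the error measured over the whole domain. For any $0<\delta\le1$, we compute a
$$\big((2/\delta)^{O(1)},\;O(\log\Phi)\big)\text{-approximate solution}$$
in $O(n^{1+\delta}\log(2/\delta)+n\log n)$ time (Theorem 17). The hidden constants are absolute. In polynomial time, the error factor can be made 14 (Theorem 16). The algorithms need to know neither $k$ nor $\Phi$.

The starting point is the locally maximal simplification of [5, 7]. There, a subcurve that is close to a segment spans at most three edges of the simplification. This has no literal analogue for surfaces: a thin optimal triangle can cross arbitrarily many cells of an equally good solution. We give each such crossing a weight, and we prove two things about these weights:

- Consecutive crossings of total weight at most one can be merged into one cell.
- One optimal triangle contributes only $O(\log\Phi)$ to the number of merged cells.

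As in [7], the definition of a good simplification uses more than one threshold. Ours are a tight one for the sides of a cell and a loose one for its interior. Merging creates no side that violates the tight threshold, so repeated local improvements do not accumulate error.

### 1.5 Roadmap

Section 2 shows that any family of good cells can be completed to a small tiling. Section 3 describes a local improvement algorithm, and Section 4 analyzes it. Section 5 derives the near-linear running time.

## 2 Structuring the solution space

Throughout Sections 2 to 4, we fix a terrain $h$ and a number $\Delta\ge\varepsilon$ such that
$$\|f-h\|\le\Delta-\varepsilon. \tag{1}$$
In particular, $\|g-h\|\le\Delta$. The reader may first think of $h=f$ and $\Delta=\varepsilon$. The goal of this section is Theorem 6.

### 2.1 Good cells

**Definition 4 (good cell).** A *good cell* is a triangle or convex quadrilateral in $\Omega$ such that

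1. each of its sides is $\Delta$-flat for $h$, and
2. the whole cell is $7\Delta$-flat for $h$.

**Observation 5.** Every triangle or convex quadrilateral contained in a triangle of $g$ or of $h$ is a good cell. Every segment on an edge of $g$ is $\Delta$-flat for $h$.

The next theorem says that keeping some cells of the current solution costs little, however often they cross the optimal triangles. We prove it in Section 2.3.

**Theorem 6 (completion).** There is an absolute constant $c_1$ such that any $m$ good cells with disjoint interiors can be extended to a tiling of $\Omega$ by adding at most $c_1(m+K)$ good cells.

### 2.2 Slices and ladders

Fix $m$ good cells with disjoint interiors. We call their at most $4m$ sides *rails*. Because the cells do not overlap, rails have the following property.

**(R)** Two rails that share a point in the relative interior of both are collinear.

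**Definition 7 (slices).** Let $t$ be a closed triangle of $g$. A rail that meets the interior of $t$ is *short in $t$* if it has an endpoint in $t$. Otherwise it intersects $t$ in a *chord*. By (R), distinct chords are disjoint. They cut $t$ into closed convex polygons, called *slices*.

A slice is *regular* if it is the quadrilateral between two chords that both join the relative interiors of the same two sides of $t$. The common vertex of these two sides is the *apex* of the slice. The two sides of the slice that lie on the boundary of $t$ are its *rungs*.

A slice is *clean* if it is regular and contains no endpoint of a rail. All other slices are *dirty*.

**Definition 8 (ladders and weights).** A *ladder* is a maximal sequence of clean slices in which consecutive slices have a common rung. A *run* is the union of consecutive slices of a ladder. The *weight* of a clean slice $q$ with apex $w$ is
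$$\omega(q)=\max_{\text{rungs }b\text{ of }q}\ \frac{\operatorname{length}(b)}{\operatorname{dist}(w,b)} .$$
The weight of a run is the sum of the weights of its slices.

There may be on the order of $mk$ slices. We will see that there are only $O(m+k)$ dirty slices and ladders, and that the ladders split into few good runs.

### 2.3 Analysis and proofs

**Lemma 9.**

(a) The dirty slices can be tiled by $O(m+k)$ triangles in total, whose interiors avoid all rails.

(b) There are $O(m+k)$ ladders. Every run is a convex quadrilateral bounded by two rungs and by pieces of two rails. Its interior avoids all rails.

*Proof.* The chords of a triangle $t$ fall into three classes, according to the two sides they join. In addition, at most one chord passes through a vertex, since two such chords would meet. Consecutive chords of one class bound a regular slice. Hence $t$ has at most five irregular slices, each with $O(1)$ corners.

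A regular slice contains no vertex of $g$, and any point other than a vertex of $g$ lies in at most four slices. As the rails have at most $8m$ endpoints, there are $O(m+k)$ dirty slices.

Let $j(q)$ be the number of rails that meet the interior of a slice $q$. Such a rail is short in the triangle containing $q$. By (R) it crosses no chord, so it meets the interior of no other slice of that triangle, and it has an endpoint in $q$. A rail is short in at most two triangles. Therefore $\sum_q j(q)\le8m$, and $j(q)=0$ for every clean slice.

A dirty slice $q$, together with the pieces of rails inside it, can be triangulated with $O(1+j(q))$ triangles. This proves (a).

For (b), let $uv$ be a rung of a clean slice $q$, lying on an edge $e$ of $g$. No rail meets the open segment $uv$. A rail transversal to $e$ would end in $q$ or enter its interior. A rail along $e$ would end in $q$, or pass through $u$ or $v$ in violation of (R).

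The two rails bounding $q$ continue beyond $u$ and $v$. So there is a triangle of $g$ on the other side of $e$, and $uv$ lies on the boundary of one of its slices $q'$.

*Case 1: $q'$ is clean.* No rail meets the relative interior of its rung on $e$, so this rung is exactly $uv$. By (R), the chords bounding $q'$ are collinear with the two rails bounding $q$. These rails have no endpoint in $q'$, so they contain the chords.

It follows that all slices of a ladder lie between the same two rails and advance along both. A run is thus a quadrilateral whose interior avoids all rails. It is convex because each of its corners is a corner of a single convex slice.

*Case 2: $q'$ is dirty.* Then $uv$ is an end of a ladder. Each of $u$ and $v$ is either a corner of $q'$ or a point where one of the $j(q')$ rails meets the boundary of $q'$. Distinct rungs do not overlap, so $O(1+j(q'))$ ladders end at $q'$. Summing over the dirty slices proves (b). ∎

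By Lemma 9 and Observation 5, every run satisfies condition 1 of Definition 4. The next two lemmas give sufficient conditions for condition 2.

**Lemma 10.** A run of weight at most $1$ is a good cell.

*Proof.* Choose Cartesian coordinates so that one rail of the run lies on the $x$-axis and the run lies above it. Let the rungs be $u_0v_0,\dots,u_pv_p$, with each $u_i$ on the axis. Let $y_i>0$ be the $y$-coordinate of $v_i$. The points $v_i$ appear in order on the other rail, so we can number the rungs such that $y_0\le\dots\le y_p$.

The first rail is $\Delta$-flat for $h$, hence $2\Delta$-flat for $g$. After subtracting an affine function from $g$, we may assume that $|g(u_i)|\le2\Delta$ for all $i$.

On the entire edge of $g$ that contains $u_iv_i$, we have $g=g(u_i)+\sigma_i y$ for some number $\sigma_i$. Let $q_i$ be the slice between rungs $i-1$ and $i$. Let $w_i$ be its apex, with $y$-coordinate $Y_i\ne0$. The edges containing both rungs end at $w_i$, so
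$$g(u_{i-1})+\sigma_{i-1}Y_i=g(u_i)+\sigma_iY_i,\qquad\text{and hence}\qquad|\sigma_i-\sigma_{i-1}|\le\frac{4\Delta}{|Y_i|}.$$
The points $u_{i-1}$, $v_{i-1}$ and $w_i$ are collinear. Therefore
$$\frac{y_{i-1}}{|Y_i|}=\frac{\operatorname{length}(u_{i-1}v_{i-1})}{\operatorname{length}(u_{i-1}w_i)}\le\omega(q_i).$$

We compare $g$ with the affine function $\sigma_p y$. At each $u_j$ they differ by at most $2\Delta$. At $v_j$ we use $y_j\le y_{i-1}$ for $i>j$ and obtain
$$|g(v_j)-\sigma_py_j|\le2\Delta+y_j\sum_{i>j}|\sigma_i-\sigma_{i-1}|\le2\Delta+4\Delta\sum_{i>j}\omega(q_i)\le6\Delta .$$
The difference is affine on each slice, so its values at the corners bound it everywhere. The run is therefore $6\Delta$-flat for $g$ and $7\Delta$-flat for $h$. ∎

**Lemma 11.** A run whose first and last rungs are shorter than $\lambda$ is a good cell.

*Proof.* Let $b$ be a side of the run that lies on a rail. The run is the convex hull of its two end rungs. So every point $z$ of the run is within distance $\lambda$ of a point $z'\in b$, and the segment $zz'$ stays inside the run.

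Put $\eta=\Delta-\varepsilon$. By (1), $b$ is $(\Delta+\eta)$-flat for $f$. The linear function that interpolates $f$ at the ends of $b$ therefore differs from $f$ by at most $2(\Delta+\eta)$ on $b$. Its slope is at most $L$. Extend it to an affine function $a$ that is constant in the direction perpendicular to $b$. Then
$$|f(z)-a(z)|\le|f(z')-a(z')|+2L\lambda\le2(\Delta+\eta)+2\varepsilon=4\Delta .$$
By (1), the run is $5\Delta$-flat for $h$. ∎

The following lemma takes the place of the three-edge bound for curves. It limits what one optimal triangle can contribute, regardless of how many rails cross it.

**Lemma 12.** The sum of $\min\{1,\omega(q)\}$ over all clean slices $q$ whose two rungs have length at least $\lambda$ is at most $12K$.

*Proof.* Fix a triangle $t$ of $g$, a side $e$ of $t$, and an endpoint $w$ of $e$. There are $6k$ such choices.

Consider the slices in the sum that lie in $t$ and have apex $w$. Measured by distance from $w$, their rungs on $e$ are non-overlapping intervals $[\rho,\rho+\ell]$ with $\ell\ge\lambda$ and $\rho+\ell\le\operatorname{diam}(\Omega)$. At most one of them has $\rho<\lambda$. For the others we use
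$$\min\{1,\ell/\rho\}\le\log\frac{\rho+\ell}{\rho}.$$
These logarithms sum to at most $\log(\operatorname{diam}(\Omega)/\lambda)=\log\Phi$.

Each choice of $(t,e,w)$ thus contributes at most $1+\log\Phi\le2\log\Phi$. The weight of every slice is attained at one of its rungs, so the claim follows. ∎

*Proof of Theorem 6.* Tile the dirty slices as in Lemma 9(a). The resulting triangles are good by Observation 5.

Now consider a ladder. If it has rungs shorter than $\lambda$, make the run between the first and the last of them one cell, unless these two rungs coincide. This cell is good by Lemma 11. Make each of the at most two slices immediately before and after this stretch a cell of its own. In all cases, at most two sequences of slices remain, and all their rungs have length at least $\lambda$.

We simplify each such sequence until it is locally maximal. Start with one run per slice. While two neighboring runs have total weight at most 1, merge them. Each final run is a single slice or has weight at most 1, so it is good by Observation 5 or Lemma 10.

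Any two neighboring final runs have total weight greater than 1. The values $\min\{1,\omega(q)\}$ of their slices therefore sum to at least 1. So the sequence ends with at most $1+2\sum_q\min\{1,\omega(q)\}$ runs.

By Lemmas 9 and 12, we have tiled $\Omega$ with $O(m+k)+24K=O(m+K)$ good cells. Their interiors avoid all rails. Hence each of them either lies inside one of the $m$ given cells or overlaps none of them. Discarding those of the first kind proves the theorem. ∎

## 3 The main algorithm

### 3.1 Description of the main algorithm

The procedure `Reduce` takes $h$, $\Delta$ and a parameter $r\ge1$. It first freezes an $r$-separator of the triangles of $h$. This splits the remaining triangles into *patches* of at most $r$ triangles each.

Within a patch, the procedure maintains a tiling by good cells. In each round, it keeps a separator of the current cells and retiles every remaining component optimally. The components have at most
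$$s=\lceil 2c_0(1+c_1)\rceil^2$$
cells, which is an absolute constant. Goodness is always tested against the same $h$ and $\Delta$.

```
Algorithm 1: Reduce(h, Δ, r)
  F ← an r-separator of the adjacency graph of the triangles of h
  for each component (patch) that remains after removing F:
      T ← the triangles of the patch
      repeat ⌈log r⌉ times:
          S ← an s-separator of the adjacency graph of T
          for each component C of T − S:
              replace C in T by Retile(C)
  return Interpolate(F together with the tilings T of all patches)
```

### 3.2 Retiling a component

**Lemma 13.** Let $C$ be a set of at most $s$ good cells with disjoint interiors, contained in a patch of $p$ triangles. In $p^{O(1)}$ time, `Retile` computes a tiling of $\bigcup C$ by the minimum number of good cells.

*Proof.* The minimum is at most $s$. We try each of the constantly many choices for the number of triangles and the number of quadrilaterals. The unknowns are the coordinates of the corners and the coefficients of one affine function per cell and per side.

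Convexity, disjointness of interiors, and equality of the union with $\bigcup C$ are first-order conditions of constant length. Flatness of a set $X$ with respect to an affine function $a$ says the following: for every point $z\in X$ and each of the $p$ triangles of the patch, if $z$ lies in that triangle, then $|h(z)-a(z)|$ is at most the threshold.

The resulting formula has $O(1)$ variables, bounded degree and length $O(p)$. Fact 2 applies. ∎

### 3.3 From a tiling to a terrain

**Lemma 14.** Given a tiling of $\Omega$ by $M$ good cells, `Interpolate` constructs a terrain $h'$ with $|h'|\le8M$ and $\|h-h'\|\le14\Delta$. It takes $O(M\log M)$ time and $O(M)$ evaluations of $h$.

*Proof.* Let $V$ be the set of the at most $4M$ corners. Using a plane sweep, subdivide the boundary of each cell at all points of $V$ that lie on it. Join these points to the centroid of the cell.

This gives an edge-to-edge triangulation. A point of $V$ lies in the relative interior of a side of at most one cell, so there are at most $8M$ triangles. Let $h'$ agree with $h$ at all vertices.

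On each cell, some affine function $a$ satisfies $|h-a|\le7\Delta$. The same bound holds for $h'$ at the vertices, and hence throughout the cell. So $|h-h'|\le14\Delta$. ∎

## 4 Analysis of the main algorithm

**Lemma 15.** There are absolute integer constants $c,c_2\ge1$ with the following property. Suppose (1) holds, and let $N=|h|$. Then `Reduce`$(h,\Delta,r)$ runs in $O(Nr^c+N\log N)$ time and returns a terrain $h'$ with
$$\|f-h'\|\le15\Delta-\varepsilon\qquad\text{and}\qquad|h'|\le c_2\left(N/\sqrt r+K\right).$$
If $r\ge N$, then $|h'|=O(K)$.

*Proof.* **Error.** The triangles of $h$ are good, and `Retile` only produces good cells. So the error bound follows from (1) and Lemma 14.

**Size.** We view the rounds as running simultaneously in all patches. Let $N_i$ be the total number of cells outside $F$ after $i$ rounds. Let $S_i$ be the union of the separators chosen in the next round, so that $|S_i|\le c_0N_i/\sqrt s$. Let $U_1,U_2,\dots$ be the regions covered by the components that are retiled in this round.

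Apply Theorem 6 to $F\cup S_i$. It gives a tiling of $\bigcup_jU_j$ by at most $c_1(|F|+|S_i|+K)$ good cells.

We claim that each of these cells lies in a single region. Two different regions share no boundary segment, so they meet in finitely many points. The interior of a cell stays connected when all these points are removed. What remains is covered by the closed sets $U_j$, which are pairwise disjoint there. It therefore lies in one of them, as claimed.

The tiling from Theorem 6 thus splits into one tiling per region. `Retile` is optimal in each region, so
$$N_{i+1}\le|S_i|+c_1(|F|+|S_i|+K)\le\tfrac12N_i+c_1(|F|+K),$$
where the last step uses the choice of $s$.

After $\lceil\log r\rceil$ rounds, the total number of cells is at most
$$|F|+N/r+2c_1(|F|+K).$$
We have $|F|\le c_0N/\sqrt r$, and $F$ is empty if $r\ge N$. Both size bounds now follow from Lemma 14.

**Running time.** A patch with $p\le r$ triangles never contains more than $p$ cells. One round takes $p^{O(1)}$ time in this patch, if we build the adjacency graph by comparing all pairs of cells. Each value of $h$ needed by `Interpolate` is found by searching one patch or one frozen triangle.

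For a suitable constant $c$, the total work in the patch is $O(pr^c)$. The first separator and the plane sweep take $O(N\log N)$ time. ∎

A single call to `Reduce`$(f,\varepsilon,n)$ gives the following.

**Theorem 16.** A $(14,O(\log\Phi))$-approximate solution can be computed in time polynomial in $n$.

## 5 Algorithm variant with near-linear running time

The expensive step is testing flatness against many triangles at once. We therefore begin with small patches and replace the terrain by its simplification. The smaller terrain lets us afford larger patches in the next call. The error grows only when the terrain is replaced, which happens few times.

```
Algorithm 2: Simplify(f, ε, δ)
  x ← max{ ⌈n^δ⌉, (2c₂)^(4c) };   B ← x·n
  h ← f;   Δ ← ε
  loop:
      r  ← (B/|h|)^(1/c)
      h′ ← Reduce(h, Δ, r)
      if |h′| > |h| / r^(1/4): return h′
      h ← h′;   Δ ← 15Δ
```

**Theorem 17.** Let $f$ be a terrain with $n$ triangles, let $\varepsilon>0$, and let $0<\delta\le1$. Algorithm 2 computes a terrain with $O(k\log\Phi)$ triangles and error at most $(2/\delta)^{O(1)}\varepsilon$. It runs in $O(n^{1+\delta}\log(2/\delta)+n\log n)$ time.

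*Proof.* Condition (1) holds initially, and Lemma 15 shows that it is preserved. The size $|h|$ never increases. So $B/|h|\ge x$, and hence $r^{1/4}\ge2c_2$, in every iteration.

**Size.** In the last iteration we have $|h|/r^{1/4}<|h'|$. This gives
$$\frac{c_2|h|}{\sqrt r}\le\frac{|h|}{2r^{1/4}}<\frac{|h'|}{2}.$$
By Lemma 15, $|h'|\le|h'|/2+c_2K$, and so $|h'|\le2c_2K$.

**Error.** In every iteration that does not return,
$$\frac B{|h'|}\ge\frac B{|h|}\,r^{1/4}=\Big(\frac B{|h|}\Big)^{1+1/(4c)}.$$
The ratio $B/|h|$ starts at $x$ and never exceeds $B\le x^{1+1/\delta}$. The number $J$ of iterations therefore satisfies
$$\big(1+1/(4c)\big)^{J-1}\le1+1/\delta .$$
Hence $J=O(\log(2/\delta))$, and the final error is at most $15^J\varepsilon=(2/\delta)^{O(1)}\varepsilon$.

**Running time.** Since $|h|r^c=B$, an iteration takes $O(B+|h|\log|h|)$ time. The size $|h|$ at least halves from one iteration to the next. The total is $O(JB+n\log n)$, and $B=O(n^{1+\delta})$. ∎

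For fixed $\delta$, this is an $(O(1),O(\log\Phi))$-approximate solution in $O(n^{1+\delta})$ time. For $\delta=1/\log n$, it is a $(\log^{O(1)}n,\,O(\log\Phi))$-approximate solution in $O(n\log n)$ time.

## 6 Conclusions

Once the tolerance may grow by a constant factor, terrains can be simplified in $O(n^{1+\delta})$ time to within a logarithmic factor of the optimal size. The result is theoretical, since `Retile` relies on real algebraic geometry and has very large constants. It would be useful to know whether simple operations such as edge collapses achieve a similar bound.

We do not obtain a constant size factor. The factor $\log\Phi$ enters only through Lemma 12, when rails cross a triangle at geometrically decreasing distances from its apex. Removing it, or replacing it by $\log k$ within the same running time, remains open. Our argument also uses that the optimum is accurate on all of $\Omega$, so it does not settle the problem for sparse point samples.
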